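\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\pv}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\GL}{\mathscr{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\stab}[1]{\mathrm{Stab}(#1)}
\newcommand{\pl}[2]{\mathsf{PL}_{\mathbf{#1}}(#2)}
\newcommand{\malce}{\mathbin{\text{\textcircled{\scriptsize m}}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title{A Finite Approach to Stable Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M07}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Henckell, Rhodes and
Steinberg describing the maximal aperiodic stable pairs of a finite monoid
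by $\GL$-chains of pointlike sets. It needs neither profinite monoids nor
the theory of Type~I semigroups. Idempotent pointlikes and aperiodic triples
are handled by the same method.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the stable pairs for the pseudovariety \pv A of
aperiodic monoids can be determined by two extremal choices in finite sets.
A minimal set of states shows that the expected pairs are stable, and a
maximal family of subsets shows that there are no others. We begin with the
background, leaving definitions to the later sections.

Stable pairs govern membership in semidirect products $\pv V\ast\pv A$ with
\pv V local, much as idempotent pointlikes govern membership in Malcev
products $\pv V\malce\pv A$. Both were shown to be computable by
Henckell~\cite{Hidem,Hstable}, whose work we know through the account
in~\cite{HRS}. Henckell, Rhodes and Steinberg gave a much shorter treatment.
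Their main result~\cite[Theorem~6.4]{HRS}, which is Theorem~\ref{main} below,
describes the maximal \pv A-stable pairs in terms of monoids of pointlike sets
that are internal $\GL$-chains. It is one of the tools in the work of
Margolis, Rhodes and Schilling on Krohn-Rhodes complexity~\cite{MRS}.

The proof in~\cite{HRS} has two halves. For sufficiency, the chain is lifted
through a relational morphism. This uses the lifting of pointlike sets and
three results of Rhodes and Tilson on absolute Type~I monoids~\cite{RT}. For
necessity, a compactness theorem moves the problem to the free pro-aperiodic
monoid. Stabilizers there are shown to be internal $\GL$-chains, and a
discontinuous homomorphism carries them back to the pointlikes. The properties
of free pro-aperiodic monoids behind this half, equidivisibility and openness
of multiplication, have since been studied by model-theoretic and topological
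methods~\cite{vGS,ACG}.

We use none of these results. Sufficiency becomes a direct argument about a
minimal invariant set. For necessity, we observe that one need not construct
the whole chain, but only a generating set in which, of any two members, one
is a left multiple of the other by a third. The maximal members of a maximal
inevitable family form such a set. Two applications of the
Henckell-Sch\"utzenberger expansion suffice to see this, because maximality
turns the inclusions that the expansion provides into equalities. The expansion
itself, and Henckell's idea of comparing two cuts of one word, are taken over
from the earlier proofs.

Section~\ref{s:defs} contains the definitions, and Section~\ref{s:exp} proves
the facts we need about the expansion. Section~\ref{s:idem} tries out the
method on idempotent pointlikes. The main theorem is proved in
Section~\ref{s:pairs}, using only Sections~\ref{s:defs} and~\ref{s:exp}. We end
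with aperiodic triples. The only result we use without proof is the
computability of aperiodic pointlikes. As in~\cite{HRS}, it serves only to pass
from the descriptions to algorithms.

\section{Stable pairs and pointlikes}\label{s:defs}

Fix a finite monoid $M$, and let $P(M)$ be its power set under setwise
multiplication. For an element $a$ of a monoid, $\stab a=\{b\mid ab=a\}$.
A finite monoid is \emph{aperiodic} if it satisfies $a^n=a^{n+1}$ for some
$n\geq1$. Tuples of sets are always ordered by componentwise inclusion.

A \emph{relational morphism} $\p:M\to R$ assigns to each $m\in M$ a non-empty
subset $m\p$ of the monoid $R$, so that $1\in1\p$ and
$(m\p)(m'\p)\subseteq(mm')\p$. We say that $a\in R$ \emph{covers}
$Z\subseteq M$ if $Z\subseteq a\p\inv$. If $a$ covers $Z$ and $b$ covers $Z'$,
then $ab$ covers $ZZ'$.

\begin{Def}[Pointlikes]
Let \pv V be a pseudovariety of monoids. A subset of $M$ is
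\pv V-pointlike if, under every relational morphism from $M$ to a member of
\pv V, some element covers it. It is \pv V-idempotent pointlike if this element
can always be chosen idempotent.
\end{Def}

The \pv V-pointlikes form a submonoid $\pl VM$ of $P(M)$. It will help to
define stable pairs with a family of subsets in the second coordinate.

\begin{Def}[Inevitable pairs and stable pairs]\label{d:pairs}
Let $Y\subseteq M$ and $\D\subseteq P(M)$. The pair $(Y,\D)$ is inevitable if,
for every relational morphism $\p:M\to R$ with $R\in\pv A$, there is $a\in R$
such that $a$ covers $Y$ and each member of $\D$ is covered by an element of
$\stab a$.

For a submonoid $N$ of $M$, the pair $(Y,N)$ is \pv A-stable if
$(Y,\{\{n\}\mid n\in N\})$ is inevitable.
\end{Def}

The condition on $N$ says that $N\subseteq\stab a\p\inv$, so this is the usual
notion of stable pair. In the language of~\cite{HRS}, an inevitable pair is an
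\pv A-inevitable labelling of a graph with one vertex. Note that if $(Y,\D)$ is
inevitable, then $Y$ and all members of $\D$ are \pv A-pointlike.

Let $X$ be a copy of the set $M$, regarded as an alphabet, and write $[w]$ for
the value in $M$ of a word $w\in X^*$. Given a congruence $\equiv_k$ on $X^*$,
put
\[F_k(w)=\{[v]\mid v\equiv_k w\}.\]
The \emph{canonical relational morphism} $M\to X^*/{\equiv_k}$ relates $[v]$ to
the class of $v$, for each word $v$. Under it, the class of $w$ covers exactly
the subsets of $F_k(w)$. We call $\equiv_k$ \emph{aperiodic} if
$X^*/{\equiv_k}\in\pv A$.

The next lemma is the standard observation that one congruence can rule out
finitely many candidates at once.

\begin{Lemma}\label{witness}
There is an aperiodic congruence $\equiv_0$ on $X^*$ such that, for every word
$w$, the pair $(F_0(w),\D_w)$ is inevitable, where
\[\D_w=\{Z\mid Z\subseteq F_0(t)\text{ for some word $t$ with }wt\equiv_0w\}.\]
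\end{Lemma}

\begin{proof}
List the finitely many pairs that are not inevitable. For the $i$th one, choose
$\p_i:M\to R_i$ with $R_i\in\pv A$ for which the condition of
Definition~\ref{d:pairs} fails. Let $h_i:X^*\to R_i$ be a homomorphism sending
each letter $m$ into $m\p_i$, so that $vh_i\in[v]\p_i$ for all words $v$.

Let $\equiv_0$ be the intersection of the kernels of the $h_i$. It is
aperiodic, and $vh_i$ covers $F_0(v)$ under $\p_i$ for all $v$. Moreover,
$wt\equiv_0w$ implies $th_i\in\stab{wh_i}$. So $(F_0(w),\D_w)$ satisfies the
condition for every $\p_i$, and hence is not on the list.
\end{proof}

\section{The Henckell-Sch\"utzenberger expansion}\label{s:exp}

We present the expansion as an operation on congruences;
see~\cite{BR} and~\cite[Section~3]{HRS} for its matrix form, and
\cite[Remark~4.49]{GST} for the idea of iterating it to improve stabilizers.
A \emph{cut} of a word $u$ is a pair of possibly empty words $(u_1,u_2)$ with
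$u=u_1u_2$.

Let $\equiv_0$ be a congruence of finite index on $X^*$. Inductively, put
$u\equiv_{k+1}v$ if the cuts of $u$ and the cuts of $v$ give the same set of
pairs of $\equiv_k$-classes. The two lemmas of this section are known, and we
prove them to keep the paper self-contained.

\begin{Lemma}\label{expansion}
The relation $\equiv_{k+1}$ is a congruence of finite index refining
$\equiv_k$. If $u^n\equiv_ku^{n+1}$, then $u^{2n+1}\equiv_{k+1}u^{2n+2}$. In
particular, if $\equiv_0$ is aperiodic, then so is every $\equiv_k$.
\end{Lemma}

\begin{proof}
We argue by induction on $k$. There are only finitely many sets of pairs of
$\equiv_k$-classes, and any pair in the set for $u$ multiplies out to the
$\equiv_k$-class of $u$. So $\equiv_{k+1}$ has finite index and refines
$\equiv_k$. The cuts of $uv$ are the pairs $(u_1,u_2v)$ and $(uv_1,v_2)$, where
$u=u_1u_2$ and $v=v_1v_2$. Hence the sets for $u$ and $v$ determine the set for
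$uv$, and $\equiv_{k+1}$ is a congruence.

For $m\geq1$, the cuts of $u^m$ are the pairs $(u^ip,qu^j)$ with $u=pq$ and
$i+j=m-1$. If $i+j=2n$, then one of $i,j$ is at least $n$ and can be raised by
one without changing the $\equiv_k$-classes. If $i+j=2n+1$, then one of them is
at least $n+1$ and can likewise be lowered by one. Thus
$u^{2n+1}\equiv_{k+1}u^{2n+2}$.
\end{proof}

In particular, $F_{k+1}(u)\subseteq F_k(u)$ for all words $u$.

\begin{Lemma}\label{cuts}
Let $u,v,u',v'\in X^*$ and $k\geq0$.
\begin{enumerate}
\item $F_{k+1}(uv)\subseteq F_k(u)F_k(v)\subseteq F_k(uv)$.
\item If $uv\equiv_{k+1}u'v'$, then there is a word $t$ such that either
$ut\equiv_ku'$ and $v\equiv_ktv'$, or else $u't\equiv_ku$ and
$v'\equiv_ktv$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Any word $\equiv_{k+1}$-equivalent to $uv$ has a cut $(x,y)$ with $x\equiv_ku$
and $y\equiv_kv$. This gives the first inclusion of (1), and the second holds
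because $\equiv_k$ is a congruence.

For (2), write $uv=xy$ with $x\equiv_ku'$ and $y\equiv_kv'$. One of $u,x$ is a
prefix of the other. So, for some word $t$, either $x=ut$ and $v=ty$, or else
$u=xt$ and $y=tv$.
\end{proof}

\section{Idempotent pointlikes}\label{s:idem}

The simplest use of our method is the following theorem of
Henckell~\cite{Hidem}, in the form given in~\cite[Theorem~4.5]{HRS}. Recall
that $\pv A\malce\pv V$ is generated by the finite monoids having a
homomorphism onto a member of \pv V under which the preimage of each idempotent
is aperiodic.

\begin{Thm}[Henckell]\label{idem}
If $\pv A\malce\pv V=\pv V$, then the maximal \pv V-idempotent pointlikes of
$M$ and the maximal idempotents of $\pl VM$ are the same sets.
\end{Thm}

\begin{proof}
If $a$ covers $Z=Z^2$, then so does the idempotent power of $a$. Thus
idempotents of $\pl VM$ are idempotent pointlike, and it remains to show that a
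maximal idempotent pointlike $Z$ is idempotent.

Repeat the proof of Lemma~\ref{witness}, listing the subsets that are not
\pv V-idempotent pointlike. This gives $\equiv_0$, with quotient in \pv V, such
that $F_0(u)$ is idempotent pointlike whenever $u^2\equiv_0u$. For such $u$,
Lemma~\ref{expansion} gives $u^3\equiv_1u^4$. Hence
$X^*/{\equiv_1}\in\pv A\malce\pv V=\pv V$, and so there is a word $u$ with
$u^2\equiv_1u$ and $Z\subseteq F_1(u)\subseteq F_0(u)$. By maximality, both
inclusions are equalities. Lemma~\ref{cuts}(1) now gives
$Z=F_1(u^2)\subseteq Z^2\subseteq F_0(u^2)=Z$.
\end{proof}

\section{\pv A-stable pairs}\label{s:pairs}

A monoid $W$ is an \emph{internal $\GL$-chain} if, for all $x,y\in W$, either
$x\in Wy$ or $y\in Wx$. We first give a test for this on generators. The proof
is a form of the Euclidean algorithm; compare Dehornoy's subword reversing for
triangular relations~\cite{Deh}.

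\begin{Lemma}\label{euclid}
Let the monoid $W$ be generated by a set $G$ such that $g\in Gh$ or $h\in Gg$
for all $g,h\in G$. Then $W$ is an internal $\GL$-chain.
\end{Lemma}

\begin{proof}
We compare products of generators $x=g_1\cdots g_m$ and $y=h_1\cdots h_n$ by
induction on $m+n$. If $m=0$ or $n=0$, then $x=1$ or $y=1$ and the claim is
clear. Otherwise we may assume by symmetry that $g_m=th_n$ with $t\in G$. By
induction, one of $g_1\cdots g_{m-1}t$ and $h_1\cdots h_{n-1}$ is a left
multiple of the other in $W$. Multiplying on the right by $h_n$ gives the same
for $x$ and $y$.
\end{proof}

Next we show that chains of pointlikes give inevitable pairs.

\begin{Prop}\label{suff}
Let $Y\in\pl AM$, and let $W$ be a submonoid of $\pl AM$ that is an internal
$\GL$-chain and stabilizes $Y$. Then $(Y,W)$ is inevitable. In particular,
$(Y,\bigcup W)$ is an \pv A-stable pair.
\end{Prop}

\begin{proof}
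Let $\p:M\to R$ be a relational morphism with $R\in\pv A$. Call a non-empty set
$Q\subseteq R$ \emph{invariant} if each $Z\in W$ is covered by some $b$ with
$Qb\subseteq Q$. The set of all elements covering $Y$ is invariant, because $Y$
and the members of $W$ are pointlike and $YZ=Y$ for $Z\in W$. Let $Q$ be a
minimal invariant subset of it.

Call $Z\in W$ \emph{good} if it is covered by an element that fixes $Q$
pointwise, and \emph{bad} otherwise. If every member of $W$ is good, then any
$a\in Q$ satisfies Definition~\ref{d:pairs}. So suppose there are bad members.
As $W$ is a finite internal $\GL$-chain, there is a bad $V$ such that all bad
members lie in $WV$. Choose $b$ covering $V$ with $Qb\subseteq Q$. If $Qb=Q$,
then $Q=Qb^n$ for all $n$, and so $b$ fixes $Q$ pointwise by aperiodicity.
Since $V$ is bad, it follows that $Qb\subsetneq Q$.

We claim that $Qb$ is invariant, which contradicts minimality. A good $Z$ is
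covered by an element fixing $Q$, and hence $Qb$, pointwise. A bad $Z$ has the
form $TV$ with $T\in W$. Choose $c$ covering $T$ with $Qc\subseteq Q$. Then $cb$
covers $Z$, and $(Qb)cb\subseteq Qcb\subseteq Qb$. This proves the claim.

The last assertion follows because $\bigcup W$ is a submonoid of $M$, each of
whose elements lies in a member of $W$.
\end{proof}

For the converse, we read off generators of the chain from a maximal
inevitable pair.

\begin{Prop}\label{nec}
Let $(Y,\D)$ be a maximal inevitable pair, and let $\G$ be the set of members of
$\D$ that are maximal under inclusion. Then, for all $U,V\in\G$:
\begin{enumerate}
\item $YU=Y$;
\item $U\in\G V$ or $V\in\G U$.
\end{enumerate}
\end{Prop}

\begin{proof}
Take $\equiv_0$ as in Lemma~\ref{witness}. Since $\equiv_2$ is aperiodic, we may
apply inevitability to the canonical relational morphism
$M\to X^*/{\equiv_2}$. We obtain a word $w$ such that $Y\subseteq F_2(w)$ and
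each member of $\D$ is contained in $F_2(u)$ for some $u$ with $wu\equiv_2w$.
Then $(Y,\D)$ lies below the inevitable pair $(F_0(w),\D_w)$. By maximality,
\[Y=F_1(w)=F_0(w)\quad\text{and}\quad\D=\D_w.\]
In particular, $\D$ is closed under products, since
$F_0(t)F_0(t')\subseteq F_0(tt')$.

Choose words $u,v$ with $wu\equiv_2w\equiv_2wv$ such that $U\subseteq F_2(u)$ and
$V\subseteq F_2(v)$. The sets $F_0(u)$ and $F_0(v)$ belong to $\D$, and $U,V$
are maximal in $\D$, so
\[U=F_1(u)=F_0(u)\quad\text{and}\quad V=F_1(v)=F_0(v).\]
Lemma~\ref{cuts}(1) gives $Y=F_1(wu)\subseteq YU\subseteq F_0(wu)=Y$, which
is~(1).

For (2), apply Lemma~\ref{cuts}(2) to $wu\equiv_2wv$. After exchanging $U$ and
$V$ if necessary, we have a word $t$ with $wt\equiv_1w$ and $u\equiv_1tv$. Then
$F_0(t)\in\D$, so $F_0(t)\subseteq T$ for some $T\in\G$. Therefore
\[U=F_1(tv)\subseteq F_0(t)F_0(v)\subseteq TV.\]
As $TV\in\D$ and $U$ is maximal, $U=TV$.
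\end{proof}

The main theorem follows at once.

\begin{Thm}[Henckell, Rhodes and Steinberg]\label{main}
Let $M$ be a finite monoid. Consider the pairs $(Y,N)$ for which $Y\in\pl AM$
and some submonoid $W$ of $\pl AM$ is an internal $\GL$-chain satisfying:
\begin{enumerate}
\item $\bigcup W=N$;
\item $W\leq\stab Y$.
\end{enumerate}
The maximal such pairs are exactly the maximal \pv A-stable pairs of $M$.
\end{Thm}

\begin{proof}
These pairs are \pv A-stable by Proposition~\ref{suff}. It therefore suffices to
show that every \pv A-stable pair $(Y_0,N_0)$ lies below one of them.

Choose a maximal inevitable pair $(Y,\D)$ above
$(Y_0,\{\{n\}\mid n\in N_0\})$. Then $Y\in\pl AM$ and $\D\subseteq\pl AM$. Let
$W$ be the submonoid of $\pl AM$ generated by the set $\G$ of maximal members of
$\D$. By Proposition~\ref{nec} and Lemma~\ref{euclid}, $W$ stabilizes $Y$ and is
an internal $\GL$-chain. Finally, $Y_0\subseteq Y$ and
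$N_0\subseteq\bigcup\D=\bigcup\G\subseteq\bigcup W$.
\end{proof}

Henckell proved that $\pl AM$ can be computed from the multiplication table of
$M$~\cite{Hpoint}; a short proof is in~\cite{merge}. The pairs in
Theorem~\ref{main} and the idempotents in Theorem~\ref{idem} can then be listed
by a finite search.

\begin{Cor}
One can decide whether a given pair is \pv A-stable, and whether a given subset
is \pv A-idempotent pointlike.
\end{Cor}

\section{\pv A-triples}

The remaining aperiodic problem solved in~\cite{HRS} concerns the equation
$abc=ab$.

\begin{Def}[\pv A-triple]
Subsets $A,B,C$ of $M$ form an \pv A-triple if, under every relational morphism
from $M$ to a finite aperiodic monoid, they are covered respectively by elements
$a,b,c$ with $abc=ab$.
\end{Def}

The next theorem is~\cite[Corollary~7.3]{HRS}, with the second case there
absorbed into the third as $i=0$. We follow the analysis of overlaps
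in~\cite[Proposition~7.2]{HRS}, but maximality lets us stop after a bounded
number of steps.

\begin{Thm}[Henckell, Rhodes and Steinberg]
The maximal \pv A-triples of $M$ are the maximal elements among those
$(A,B,C)\in\pl AM^3$ that satisfy at least one of:
\begin{enumerate}
\item $BC=B$;
\item $A=ATS$, $B=(TS)^iT$ and $C=ST$ for some $S,T\in\pl AM$ and $i\geq0$.
\end{enumerate}
Consequently, it is decidable whether a triple is an \pv A-triple.
\end{Thm}

\begin{proof}
Suppose that (1) or (2) holds, and take a relational morphism to a finite monoid
satisfying $x^n=x^{n+1}$. Let $a,b,c$ cover $A,B,C$ and, in case (2), let $s,t$
cover $S,T$. Then $(a,bc^n,c)$ in case (1), or $(a(ts)^n,(ts)^it,st)$ in case
(2), covers $(A,B,C)$ and solves the equation.

Conversely, let $(A,B,C)$ be a maximal \pv A-triple. Repeat the proof of
Lemma~\ref{witness}, listing the triples that are not \pv A-triples. This gives
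an aperiodic $\equiv_0$ such that $(F_0(u),F_0(v),F_0(w))$ is an \pv A-triple
whenever $uvw\equiv_0uv$. Taking $v$ and $w$ empty shows that every $F_0(u)$ is
pointlike.

Choose $r\geq1$ with $C^r$ idempotent. There are words $u,v,w$ with
$uvw\equiv_{3r+1}uv$ whose $\equiv_{3r+1}$-classes cover $A,B,C$. By maximality,
$(A,B,C)=(F_k(u),F_k(v),F_k(w))$ for all $k\leq3r+1$. If $1\leq m\leq2r+1$, then
repeated use of Lemma~\ref{cuts}(1) places $F_0(x_1)\cdots F_0(x_m)$ between
$F_{2r}(x_1\cdots x_m)$ and $F_0(x_1\cdots x_m)$. So, for such $m$ and for
$x\in\{u,v,w\}$,
\begin{equation}\label{exact}
x\equiv_{2r}x_1\cdots x_m\quad\Longrightarrow\quad
F_0(x)=F_0(x_1)\cdots F_0(x_m).
\end{equation}

Lemma~\ref{cuts}(2), applied to $u(vw)\equiv_{3r+1}uv$, gives a word $p$ with
$up\equiv_{3r}u$ and either $v\equiv_{3r}pvw$ or $vw\equiv_{3r}pv$. In the first
case $v\equiv_{3r}p^nvw^n$ for all $n$. Hence $v\equiv_{3r}vw$ by aperiodicity,
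and \eqref{exact} gives (1).

In the second case, $t_0=v$ satisfies the following for $i=0$:
\begin{equation}\label{descent}
t_iw\equiv_{3r-i}pt_i\quad\text{and}\quad v\equiv_{3r-i}p^it_i.
\end{equation}
Suppose that $t_i$ satisfies \eqref{descent} with $i<r$, and put
$k=3r-i-1\geq2r$. By Lemma~\ref{cuts}(2), there is a word $s$ with either
$t_is\equiv_kp$ and $w\equiv_kst_i$, or else $ps\equiv_kt_i\equiv_ksw$. The first
alternative gives
\[u\equiv_kut_is,\qquad v\equiv_k(t_is)^it_i,\qquad w\equiv_kst_i,\]
and then \eqref{exact} yields (2) with $S=F_0(s)$ and $T=F_0(t_i)$. Under the
second alternative, $t_{i+1}=s$ satisfies \eqref{descent} for $i+1$.

We may thus assume that $t_r$ is reached. Then
$v\equiv_{2r}p^rt_r\equiv_{2r}t_rw^r$, so $B=F_0(t_r)C^r$ by \eqref{exact}, and
hence $B=BC^r$. Choose a multiple $n$ of $r$ with $w^n\equiv_0w^{n+1}$. Then
$(A,F_0(vw^n),C)$ is an \pv A-triple, and $B=BC^n\subseteq F_0(vw^n)$. By
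maximality $B=F_0(vw^n)$, whence $BC\subseteq F_0(vw^{n+1})=B$. It follows that
$B=BC^r\subseteq BC\subseteq B$, which is~(1).

Decidability follows because $\pl AM$ is computable and only
$i\leq|\pl AM|$ need be tried in~(2).
\end{proof}

\end{document}
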